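\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\NB}{\mathcal N_B}
\newcommand{\RR}{\mathcal R}
\newcommand{\Os}{\mathcal O}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\rot}{rot}

\begin{document}
\title[Flat PU($p,q$)-Structures with Prescribed Boundary Holonomy]
{The Moduli of Flat PU($p,q$)-Structures with Prescribed Boundary Holonomy}
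\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Attach an arbitrary conjugacy class of $\U(p,q)$ to each puncture of a surface of genus $g>1$. We show that the representations with these boundary classes and a given Toledo invariant form a connected space, and we determine which Toledo invariants occur. In particular, every non-empty fiber of the product of $g$ commutators, mapping $\PU(p,q)^{2g}$ to the universal cover of $\PU(p,q)$, is connected. For semi-simple representations, connectedness holds in genus one as well.
\end{abstract}
\maketitle

\section{Introduction and Results}

Let $X$ be a compact Riemann surface of genus $g$ and $D=\{x_1,\dots,x_k\}$ a non-empty finite subset. The group $\pi_1(X\setminus D)$ has generators $A_i,B_i,c_j$, subject to
$$\prod_{i=1}^g[A_i,B_i]\prod_{j=1}^kc_j=1.$$
Let $G=\U(p,q)$, with $p\ge q>0$ and Hermitian form $\langle\,,\rangle$. The rotation number is the continuous homogeneous quasimorphism on the universal cover of $G$ which equals $(\arg\det u-\arg\det v)/2\pi$ over $(u,v)\in\U(p)\times\U(q)$. The Toledo invariant of $\rho:\pi_1(X\setminus D)\to G$ is
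$$\tau(\rho)=\sum_j\rot\tilde\rho(c_j),$$
where $\tilde\rho$ is any lift of $\rho$ \cite[Theorem 12]{BIW}. For conjugacy classes $C=(C_1,\dots,C_k)$ of $G$, set
$$\RR(C,\tau)=\{\rho:\ \rho(c_j)\in C_j,\ \tau(\rho)=\tau\},$$
$$\NB(C,\tau)=\{\rho\in\RR(C,\tau):\ \rho\text{ is semi-simple}\}/G.$$
When $k=1$ and $C_1$ is central, the quotient of $\NB(C,\tau)$ by unitary characters is the moduli space of flat $\PU(p,q)$-structures on the closed surface $X$ with fixed Chern class and Toledo invariant.

In this closed case, connectedness was proved by Goldman for $\PU(1,1)$ \cite{Go} and by Markman and Xia for $|\tau|>2(p-1)(g-1)$ \cite{MX}. Bradlow, Garc\'\i a-Prada and Gothen treated the closure of the stable locus \cite{BGG} and, with Heinloth, the whole space \cite{BGGH}. For punctured surfaces, Mondello described the case of $\PU(1,1)$ with $\tau\ne0$ \cite{Mon}. Garc\'\i a-Prada, Logares and Mu\~noz counted the components for all $p,q$ when the classes are elliptic and generic \cite{GLM}; this is the result closest to ours. More recently, Kim, Pansu and Wan found the possible signatures of flat $\U(p,q)$-bundles on surfaces with boundary \cite{KPW}, and Shu proved irreducibility for complex tame character varieties \cite{Sh}.

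Our main result puts no condition on the classes. They may have hyperbolic and unipotent parts, and they need not be closed.

\begin{thm}\label{main}
Let $C_1,\dots,C_k$ be any conjugacy classes of $\U(p,q)$, and $\tau\in\R$.
\begin{enumerate}
\item If $g>1$, then $\RR(C,\tau)$ is connected or empty.
\item If $g\ge1$, then $\NB(C,\tau)$ is connected or empty.
\end{enumerate}
\end{thm}

To count the components, one needs the exact range of $\tau$. Write $c\in G$ as the product $c_ec_hc_u$ of its elliptic, hyperbolic and unipotent parts. Conjugate $c_e$ into $\U(p)\times\U(q)$, with eigenvalues $e^{2\pi ia_1},\dots,e^{2\pi ia_p}$ and $e^{2\pi ib_1},\dots,e^{2\pi ib_q}$. For $a\in\R/\Z$, let $r_a$ be the number of positive squares of the form
\begin{equation}\label{form}
v\longmapsto\langle i\log(c_hc_u)v,v\rangle
\end{equation}
on the $e^{2\pi ia}$-eigenspace of $c_e$. Match the $b$'s with $q$ of the $a$'s. A pair $(a,b)$ costs the representative of $b-a$ in $(0,1]$, except that, for each $a$, up to $r_a$ pairs $(a,a)$ are free. Let $\nu^+(c)$ be the least total cost. Set $\nu^-(c)=\nu^+(c^{-1})$ and
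$$\tau_\pm=q(2g-2+k)-\sum_j\nu^\pm(C_j).$$

\begin{thm}\label{range}
Let $g>1$. Then $\RR(C,\tau)$, or equivalently $\NB(C,\tau)$, is non-empty if and only if:
\begin{enumerate}
\item $\prod_j\det C_j=1$ and $\tau/2\equiv\sum_{j,l}a_l(C_j)$ modulo $\Z$;
\item $-\tau_-\le\tau\le\tau_+$;
\item if $\tau=\pm\tau_\pm$, then each $C_j$ contains an element $(c',c'')$ of $\U(q,q)\times\U(p-q)$ with $\nu^\pm(c')=\nu^\pm(C_j)$.
\end{enumerate}
\end{thm}

Condition (3) is vacuous when $p=q$.

\begin{cor}\label{fibers}
For $g>1$, every non-empty fiber of
$$\PU(p,q)^{2g}\longrightarrow\widetilde{\PU}(p,q),\qquad(A_i,B_i)\longmapsto\prod_i[\tilde A_i,\tilde B_i]$$
is connected.
\end{cor}

The theorems of \cite{MX,BGGH} concern the fibers over central elements. Theorem \ref{range} with $k=1$ describes the image, which for $\PU(1,1)$ is classical \cite{EHN,Go}.

\begin{rem}
Theorem \ref{main} fails in genus zero. Take three classes of trace $3$ in $\SU(1,1)$. The resulting representation is irreducible and rigid, with $\tau=0$, and the two signs of its Hermitian form give two points of $\NB(C,0)$. Proposition \ref{stable} (1) does hold in genus zero. In genus one we do not determine the range of $\tau$, and we do not treat representations which are not semi-simple.
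\end{rem}

The proofs in \cite{MX,BGG,BGGH,GLM} flow down the $\C^*$-action on Higgs bundles. That action changes hyperbolic classes, and its limits can leave non-closed ones. We replace it by a Chern class argument due to Mukai \cite{Mu}, in the form given by Markman \cite{Ma} and by Kaledin, Lehn and Sorger \cite{KLS}. We adapt it to an anti-symplectic involution and refine it by means of the Jacobian of $X$.

Section \ref{s2} recalls parabolic Higgs bundles, and Section \ref{s3} turns them into sheaves on a surface. Section \ref{s4} shows that the stable locus is connected. Section \ref{s5} treats poly-stable bundles and proves Theorem \ref{main} (2). Section \ref{s6} deforms every representation to a semi-simple one, which gives Theorem \ref{main} (1) and Corollary \ref{fibers}. Theorem \ref{range} is proved in Section \ref{s7}.

\section{The Parabolic $\U(p,q)$-Higgs Bundles}\label{s2}

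Until the end of Section \ref{s5} we allow any $p,q\ge0$. Punctures with trivial class change nothing, so we assume $k\ge3$. The complex structure is at our disposal, and we choose it so that the Jacobian $J$ of $X$ is simple. Let $\Omega$ be the canonical bundle.

A parabolic bundle $E$ is a vector bundle on $X\setminus D$ with a decreasing, left continuous family of extensions $E_u$, $u\in\R^D$, such that adding $1$ to $u_x$ twists $E_u$ by $\Os(-x)$. We write $E_{>u}$ for $E_{u'}$, with $u'$ slightly larger than $u$ in every coordinate. The jump at $u_x=a$ is a vector space $\Gr_{x,a}E$, and $a$ is a weight if this space is non-zero. The parabolic degree is
\begin{equation}\label{deg}
\deg E=\int_{[-1,0]^D}\deg E_u\,du.
\end{equation}

\begin{defin}
A Higgs bundle is a parabolic bundle $E=P\oplus Q$ with a field $\Phi$ made of two parabolic maps
$$\Phi_1:P\to Q\otimes\Omega(D),\qquad\Phi_2:Q\to P\otimes\Omega(D).$$
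We call $P$ even and $Q$ odd. Morphisms and subobjects respect this grading. The residue $R=(R_1,R_2)$ is an odd endomorphism of each $\Gr_{x,a}E$. The {\em type} of $E$ consists of $\deg P$, $\deg Q$ and the isomorphism classes of the pairs $(\Gr_{x,a}E,R)$.
\end{defin}

Let $\iota$ act by $1$ on $P$ and by $-1$ on $Q$. Let $\Pi E$ be $E$ with $P$ and $Q$ exchanged. Set
$$\sigma(E)=\rk P-\rk Q,\qquad\tau(E)=\deg P-\deg Q.$$
We call $E$ {\em definite} if $P$ or $Q$ is zero. Stability is slope stability. Unless we say otherwise, poly-stable bundles have degree zero and residues with imaginary eigenvalues.

\begin{thm}[\cite{Si1,BGM}]\label{nah}
\mbox{}
\begin{enumerate}
\item A poly-stable Higgs bundle has a tame harmonic metric with $P\perp Q$. If $\nabla$ is its Chern connection, the monodromy of $\nabla+\Phi+\Phi^*$ gives a bijection from isomorphism classes of poly-stable Higgs bundles to conjugacy classes of semi-simple representations in $G$. It respects direct sums.
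\item The class of $c=\rho(c_j)$ and the pairs $(\Gr_{x_j,a}E,R)$ determine each other. The $e^{2\pi ia}$-eigenspace of $c_e$ has signature $(\dim\Gr_{x_j,a}P,\dim\Gr_{x_j,a}Q)$. On it, the eigenvalues of $\log c_h$ are a fixed multiple of those of $R$, and $\log c_u$ corresponds to the nilpotent part of $R$ under the Kostant--Sekiguchi correspondence.
\end{enumerate}
\end{thm}

The orientation of $X$ is chosen to give the sign in $e^{2\pi ia}$. Passing from $E$ to $\Pi E$ changes the sign of the Hermitian form. The representation is irreducible exactly when $E$ is stable and $E\not\cong\Pi E$; we then call $E$ {\em irreducible}.

In a coordinate $z$ at a puncture, the harmonic metric satisfies
\begin{equation}\label{est}
|\Phi(\partial_z)|\le\frac{\kappa}{|z|},\qquad|F_\nabla(\partial_z,\partial_{\bar z})|\le\frac{\kappa}{|z|^2\log^2|z|}.
\end{equation}
Here $\kappa$ depends only on the rank, the eigenvalues of the residue and a bound for the characteristic polynomial of $\Phi$ (\cite[Theorem 1]{Si1}, \cite[Chapter 7]{Moc}).

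\begin{lemma}
If $\rho$ corresponds to $E$, then $\tau(\rho)=\tau(E)$.
\end{lemma}
\begin{proof}
The degrees of $P$ and $Q$ are the integrals of their Chern forms \cite[Section 6]{Si1}. Unitary frames of $P$ and $Q$ over $X\setminus D$ lift all holonomies to the universal cover. By Stokes' theorem, $\tau(E)$ is the limit of the sum of the rotation numbers of $\nabla$ along shrinking circles around the punctures.

On the cylinder with coordinate $\log z$, translate the harmonic bundle towards the puncture. By (\ref{est}), a subsequence converges to a harmonic bundle with flat $\nabla$ and bounded, hence parallel, $\Phi$. In the limit, the holonomy of $\nabla+\Phi+\Phi^*$ is that of $\nabla$ times a commuting hyperbolic element. So the difference of their rotation numbers tends to zero.
\end{proof}

Thus $\NB(C,\tau)$ is the set of poly-stable Higgs bundles of one type. We say that $E$ {\em deforms} to $F$ if they lie in the same connected component. The proof of the next lemma follows Simpson's method for closed surfaces \cite{Si2}.

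\begin{lemma}\label{cont}
Let $E_t$ be a holomorphic family of poly-stable Higgs bundles of one type. Suppose $E_0$ is stable, or is the sum of two non-isomorphic stable bundles $S$ and $T$. Then the map to $\NB(C,\tau)$ is continuous at $0$.
\end{lemma}
\begin{proof}
Let $t_n\to0$. By (\ref{est}), its interior version and Uhlenbeck compactness, a subsequence of the harmonic bundles converges on compact subsets of $X\setminus D$ to a tame harmonic bundle $E_\infty$. It is poly-stable of degree zero \cite{Si1}, and the monodromies converge. We must show that $E_\infty\cong E_0$.

Trivialize the family by smooth even isomorphisms $\varphi_n:E_0\to E_{t_n}$ which are holomorphic and parabolic near $D$. Rescale them to have supremum norm $1$ outside small discs around $D$. If $s$ is a local section of weight $a$, then, for a uniform $\kappa'$,
$$\log|\varphi_ns|-a\log|z|-\kappa'\log(-\log|z|)$$
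is subharmonic by (\ref{est}). It is bounded above by $o(-\log|z|)$, hence by its maximum on the boundary of the disc. By elliptic estimates, a subsequence of the $\varphi_n$ converges to a non-zero morphism $\varphi:E_0\to E_\infty$ of parabolic Higgs bundles. Dually, multiples of $\varphi_n^{-1}$ converge to a non-zero $\varphi':E_\infty\to E_0$, and $\varphi\varphi'$ is a scalar.

If $\varphi$ is injective, it is an isomorphism. Otherwise its kernel is, say, $T$, and $\varphi\varphi'=0$. Then $E_\infty$ contains $S$ and maps onto $T$, so $E_\infty\cong S\oplus T$.
\end{proof}

We call a type {\em exceptional} if $g=1$ and all the $C_j$ are scalar.

\begin{lemma}\label{exc}
For an exceptional type, $\NB(C,\tau)$ is connected or empty, and irreducible bundles are definite.
\end{lemma}
\begin{proof}
The irreducible pairs of matrices with a given scalar commutator are the twists of one unitary pair $S_0$ by characters. So a semi-simple representation is an orthogonal sum of definite pieces $S_0\otimes\eta$, with $\eta$ unitary, and split pieces $S_0\otimes(\eta\oplus\bar\eta^{-1})$. Move every $\eta$ to $1$.
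\end{proof}

\section{The Spectral Sheaves}\label{s3}

We consider only finitely many types at a time. Let $R_n$ be the nilpotent part of $R$. Refine the parabolic structure of $E$ by giving the subquotient $\ker R_n^j/\ker R_n^{j-1}$ of $\Gr_{x,a}E$ the weight $a^{(j)}$, where $a^{(1)}>a^{(2)}>\cdots$ are rational numbers very close to $a$. The result $E^\sharp$ has semi-simple residues, and $\Hom(E^\sharp,F^\sharp)=\Hom(E,F)$.

If $E$ is stable, then $E^\sharp$ is stable for its own slope, because the degrees of subbundles form a discrete set. A small deformation of $E^\sharp$ with the same residue classes is again of the form $F^\sharp$, with $F$ of the type of $E$. Indeed, a flag lowered by $R_n$ is the flag of kernels exactly when $R_n$ maps each graded piece but the first injectively to the preceding one, and this is an open condition.

Let $m$ be a common denominator of the new weights. Since $k\ge3$, there is a Galois cover $\tilde X\to X$, with group $\Gamma$, ramified to order $m$ over $D$ and nowhere else. Let $L$ be the pull-back of $\Omega(D)$. We regard $E^\sharp$ as a $\Gamma$-equivariant bundle on $\tilde X$ with an $L$-valued field \cite{Bi}.

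Let $\Lambda=-\Lambda$ be a finite set containing $0$ and the eigenvalues of the residues. As in \cite{DDP}, let $\pi:Z\to\tilde X$ be the blow-up of the projective completion of $L$ at the points $(\tilde x,\lambda)$, with $\tilde x$ over $D$ and $\lambda\in\Lambda$. Let $U\subset Z$ be the complement of the section at infinity $Z_\infty$ and of the strict transforms $Z_{\tilde x}$ of the fibers. If $s$ is a coordinate at $\tilde x$ and $w$ the coordinate on $L$, then $U$ is locally the affine surface
$$sy=\prod_{\lambda\in\Lambda}(w-\lambda).$$
The group $H=\Gamma\times\Z/2$ acts on $Z$, the second factor by $w\mapsto-w$. The form $dw\wedge ds/s$ extends to a symplectic form on $U$, which $\Gamma$ preserves and $\Z/2$ negates.

A {\em spectral sheaf} is a pure one-dimensional $H$-sheaf on $Z$ supported in $U$. By the local equation, $\pi_*$ identifies spectral sheaves with Higgs bundles having weights in $\frac1m\Z$ and semi-simple residues with eigenvalues in $\Lambda$. The divisor $(|\Lambda|+1)Z_\infty+\sum Z_{\tilde x}$ is relatively ample and disjoint from $U$. Adding a large pull-back from $X$ gives a polarization for which stability of spectral sheaves is slope stability.

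We now omit the sign $\sharp$ in $\Ext$ groups and Euler characteristics $\chi$, which are those of $H$-sheaves. We write $\hom$ and $\ext$ for dimensions. Serre duality reads
$$\Ext^i(E,F)^*\cong\Ext^{2-i}(F,\Pi E),$$
and so $\chi(F,E)=\chi(E,\Pi F)$.

\begin{lemma}\label{euler}
Let $E,F$ be non-zero spectral sheaves, of ranks $r,r'$ over $\tilde X$.
\begin{enumerate}
\item The groups $\Ext^i(E,F)$ are the hypercohomology of a complex of vector bundles on $X$,
$$K(E,F):\quad K^0\xrightarrow{\ \mathrm{ad}_\Phi\ }K^1.$$
Here $K^0$ consists of the $\Gamma$-invariant even maps $E\to F$, and $K^1$ of the $\Gamma$-invariant odd maps $E\to F\otimes L$ whose blocks between equal eigenvalues of the residues vanish over $D$.
\item The Euler characteristic $\chi'(E,F)=\chi(E,F)+\chi(F,E)$ of the ungraded bundles is given by
$$-\chi'(E,F)=(2g-2)rr'+\sum_{x\in D}\bigl(rr'-h_x(E,F)\bigr).$$
Here $h_x$ is the dimension of the space of maps between the fibers at $\tilde x$ which preserve weights and commute with the residues. The same formula holds for Higgs bundles without a grading.
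\item If $g\ge1$ and $\sigma(E)=\sigma(F)=0$, then $\chi(E,F)<0$, unless $g=1$ and $E\oplus F$ has one weight and zero residue at each puncture.
\item Within one type, the class of $E^\sharp$ in the equivariant $K$-group of $Z$ is the value at $(\det P_0,\det Q_0)$ of an algebraic family of classes, parameterized by a translate of $J^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near $\tilde x$, split $E$ according to the eigenvalues $\lambda$ of the residue. On the $\lambda$-summand, $w-\Phi$ is divisible by the equation of the exceptional curve $e_\lambda$, and the cokernel of the quotient is the spectral sheaf. So the sheaf has a resolution $\mathcal K\to\pi^*E$. Here $\mathcal K$ is obtained from $\pi^*(\Pi E\otimes L^{-1})(-Z_\infty)$ by allowing simple poles along each $e_\lambda$ in the $\lambda$-summand. This gives (1). It also gives (4), since the class of a parabolic bundle on a curve depends only on its weights and the determinant of its underlying bundle.

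Riemann--Roch applied to (1) gives
$$-\chi(E,F)=(g-1)rr'+\sigma(F)\tau(E)-\sigma(E)\tau(F)+\sum_x\ell_x,$$
$$\ell_x=\sum_{\rm even}\alpha+\sum_{\rm odd}(1-\alpha)-h_x^{\rm odd}.$$
The sums run over the weights $\alpha\in[0,1)$ of the even and odd parts of $E^*\otimes F$, and $h_x^{\rm odd}$ counts the odd maps among those in (2). Adding the formula for $(E,\Pi F)$ gives (2), and the computation without a grading is the same. Clearly $\ell_x\ge0$. Equality means that all $\alpha$ vanish and all odd maps commute with the residues. In the situation of (3), this forces the residues to vanish.
\end{proof}

\begin{lemma}\label{theta}
Let $g\ge1$ and let $K$ be a two-term complex of vector bundles on $X$. If $\HH^*(K\otimes\xi)=0$ for all $\xi\in J$ outside a set of codimension at least two, then $K$ is acyclic.
\end{lemma}
\begin{proof}
As $X$ is a curve, each cohomology sheaf $\mathcal F$ of $K$ has the same property. So $\mathcal F$ is locally free with $\chi(\mathcal F)=0$. The locus where $H^0(\mathcal F\otimes\xi)\neq0$ is then a divisor of class $\rk(\mathcal F)\Theta$. Hence $\mathcal F=0$.
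\end{proof}

\section{Connectedness of the Stable Locus}\label{s4}

Fix a type. It is {\em balanced} if it is unchanged by $\Pi$, which forces $p=q$ and $\tau=0$. Simpson's construction \cite{Si2}, applied to the $H$-invariant part of the Quot scheme, gives a projective moduli space of semi-stable $H$-sheaves on $Z$ (see also \cite{AD}). By Section \ref{s3}, the stable Higgs bundles of our type form an open subscheme $\M$ of it. We assume $\M\ne\emptyset$. The map $\M\to\NB(C,\tau)$ is continuous by Lemma \ref{cont}.

Let $\M^\circ\subset\M$ be the locus of irreducible bundles. There $\Ext^2(E,E)=0$, so $\M^\circ$ is smooth of dimension $d=1-\chi(E,E)$.

\begin{prop}\label{stable}
\mbox{}
\begin{enumerate}
\item If the type is not balanced, then $\M=\M^\circ$ is connected, for every $g\ge0$.
\item If $g\ge1$ and the type is balanced but not exceptional, then $\M$ is connected and $\M^\circ$ is dense in it.
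\end{enumerate}
\end{prop}

\subsection{A Chern class}
If $d=0$, then $g=0$ and $\chi(E,F)=1$ for all $E,F\in\M$, which gives (1) at once. So assume $d>0$, and let $Y$ be a component of $\M^\circ$.

There is a smooth projective variety $\overline Y$ of dimension $d$, with a flat family $\mathcal E$ of semi-stable $H$-sheaves, which maps onto the closure of $Y$. To see this, resolve equivariantly the closure of the preimage of $Y$ in the Quot scheme, and apply Kirwan's blow-ups \cite{Ki}. The quotient is a proper Deligne--Mumford stack carrying such a family. Cover it finitely by a scheme \cite{Vi} and resolve. Let $n$ be the degree of $\overline Y$ over $Y$.

Let $F$ be a general point of any component $Y'$ of $\M^\circ$. Let $\mathcal A_F$ be the perfect complex on $\overline Y$ with fibers $R\Hom(\mathcal E_y,F)$. Set
$$\Sigma_0=\{y:\mathcal E_y\cong F\},\qquad\Sigma_2=\{y:\mathcal E_y\cong\Pi F\}.$$
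These sets have $n\epsilon_0$ and $n\epsilon_2$ points, at which the map to $Y$ is \'etale. Here $\epsilon_0=1$ if $Y'=Y$, $\epsilon_2=1$ if $\Pi Y'=Y$, and they are zero otherwise.

\begin{lemma}\label{chern}
In the Chow group of $\overline Y$, $\ c_d(-\mathcal A_F)=[\Sigma_0]+(-1)^d[\Sigma_2]$.
\end{lemma}
\begin{proof}
Serre duality applies to $(\mathcal E_y,F)$ because $F$ is supported in $U$. By stability, $\Hom(\mathcal E_y,F)$ vanishes off $\Sigma_0$ and $\Ext^2(\mathcal E_y,F)$ vanishes off $\Sigma_2$. Away from both sets, $\mathcal A_F$ is a vector bundle of rank $d-1$ in degree $1$.

Near a point of $\Sigma_0$, it is a complex $\Os\to\Os^d$ whose derivative is the Kodaira--Spencer isomorphism. Near a point of $\Sigma_2$, it is the dual of such a complex, in degrees $1$ and $2$. Blow up $\Sigma_0$ and $\Sigma_2$, with exceptional divisors $\Delta_0$ and $\Delta_2$. The first cohomology sheaf becomes an extension of a vector bundle $\mathcal B$ of rank $d-1$ by $\Os_{\Delta_0}(\Delta_0)$, and the second becomes $\Os_{\Delta_2}$. Hence
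$$c_d(-\mathcal A_F)=c_{d-1}(\mathcal B)\cdot(\Delta_0-\Delta_2).$$
On a component of $\Delta_0$ we have $\mathcal B=\Os^d/\Os(-1)$, with top Chern number $1$. On a component of $\Delta_2$, $\mathcal B$ is the dual bundle.
\end{proof}

By Lemma \ref{euler} (4), the degree of this class does not depend on $F$. Thus
\begin{equation}\label{plus}
\epsilon_0+(-1)^d\epsilon_2\quad\text{is independent of }Y'.
\end{equation}
If the type is not balanced, then $\epsilon_2=0$, and so $Y'=Y$. This proves Proposition \ref{stable} (1).

\subsection{Balanced types}
Assume the hypotheses of Proposition \ref{stable} (2). The two terms in (\ref{plus}) may now cancel. We separate them with the map
$$\delta:\M\to J,\qquad\delta(E)=\det P_0\otimes\det Q_0^{-1}.$$
The proposition follows from Lemmas \ref{unique}, \ref{fixed} and \ref{const}.

\begin{lemma}\label{unique}
The map $\delta$ is non-constant on at most one component of $\M^\circ$.
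\end{lemma}
\begin{proof}
Suppose $\delta$ is non-constant on $Y$. It extends to a morphism $\overline Y\to J$, and by summation to zero-cycles modulo rational equivalence. Apply it to $c_d(-\mathcal A_F)$, with $F$ replaced by the family of classes of Lemma \ref{euler} (4). We obtain a morphism $\phi$ from a translate of $J^2$ to $J$. By Lemma \ref{chern}, on each component $Y'$,
$$\phi(\det P_0,\det Q_0)=n\bigl(\epsilon_0-(-1)^d\epsilon_2\bigr)\,\delta(F).$$
Now $\phi$ is a translate of a homomorphism. Tensoring $F$ by line bundles shows that $\phi$ is invariant under the diagonal. So the left side is $\beta(\delta(F))$ plus a constant, where $\beta\in\End(J)$ does not depend on $Y'$.

If $\delta$ is non-constant on $Y'$, then $\beta-n(\epsilon_0-(-1)^d\epsilon_2)$ has infinite kernel, and it vanishes because $J$ is simple. Together with (\ref{plus}), this shows that $\epsilon_0$ is the same for $Y'$ as for $Y$. Hence $Y'=Y$.
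\end{proof}

Fix a non-zero $\omega\in H^0(X,\Omega)$. The derivative of $\delta$ at $E$ is induced by $\operatorname{tr}(\iota\,\cdot):K^0\to\Os_X$, restricted to the kernel of $H^1(K^0)\to H^1(K^1)$. If it vanishes, Serre duality gives an odd endomorphism $f$ of the parabolic bundle $E^\sharp$ with
\begin{equation}\label{special}
\Phi f-f\Phi=\omega\iota.
\end{equation}

\begin{lemma}\label{fixed}
The locus $\M^\circ$ is dense in $\M$. Every $E\in\M$ with $E\cong\Pi E$ is connected in $\M$ to a component of $\M^\circ$ on which $\delta$ is non-constant.
\end{lemma}
\begin{proof}
For such an $E$ we may identify $P$ with $Q$ so that $\Phi_1=\Phi_2=\psi$. The ungraded bundles $V^\pm=(P,\pm\psi)$ are stable. They depend on at most $2-\chi'(V^+,V^+)$ parameters, while
$$d=1-\chi'(V^+,V^+)-\chi'(V^+,V^-).$$
We claim that $-\chi'(V^+,V^-)\ge2$. For $g>1$ this is clear from Lemma \ref{euler} (2). For $g=1$, a puncture contributes at least $2$, unless the refinement of $V^+$ has one weight and a scalar residue there. Suppose this happens at every puncture. Some scalar is non-zero, as the type is not exceptional. By the residue theorem two of them are, and each contributes at least $1$. This proves the claim.

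So $\M\setminus\M^\circ$ has dimension less than $d$. At its points $\ext^2(E,E)=1$, so $\M$ is cut out by at most one equation in a smooth space of dimension $d+1$. Hence $\M^\circ$ is dense and $\M$ is reduced.

Add to $\psi$ a general $\Gamma$-invariant section of $\End(P)\otimes\Omega_{\tilde X}$. Then $\psi$ and $-\psi$ have no common eigenvalue at the generic point. Moreover $\psi\notin\C\omega$: otherwise the residues would vanish and the space of such sections would be $\C\omega$, and Riemann--Roch would make the type exceptional.

Suppose $\delta$ is constant on all components through the new $E$. As $\M$ is reduced, the derivative of $\delta$ vanishes at $E$, and (\ref{special}) holds. The difference $u$ of the two components of $f$ satisfies $\psi u+u\psi=2\omega$. The only solution is $u=\omega\psi^{-1}$. It commutes with $\psi$, so it is a scalar by stability. This contradicts $\psi\notin\C\omega$.
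\end{proof}

\begin{lemma}\label{const}
If $\delta$ is constant on a component $Y$ of $\M^\circ$, then the closure of $Y$ in $\M$ contains a bundle $E\cong\Pi E$.
\end{lemma}
\begin{proof}
For each $E\in Y$, equation (\ref{special}) has a solution. It is unique since $\Hom(E,\Pi E)=0$, so it varies algebraically over a dense open set. The square $f^2$ commutes with $\Phi$, and is therefore a scalar.

Suppose $f^2\ne0$ for some $E$. Then a multiple of $f$ identifies $P$ with $Q$ so that $\Phi_2-\Phi_1\in\C\omega$, and $(P,\Phi_1)$ is stable. The fields $(\Phi_1+t_1\omega,\Phi_1+t_2\omega)$ all have the same type. They are stable on a Zariski open subset of $\C^2$, which contains $E$ and the general point with $t_1=t_2$. This proves the lemma in that case.

It remains to rule out that $f^2=0$ on all of $Y$. Assume so. Then $\gamma=\Phi f+f\Phi$ commutes with $\Phi$ and $f$, and $\gamma^2=\omega^2$. Consider the subobjects
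$$E^\pm=P^\pm\oplus Q^\pm=\ker(\gamma\mp\omega),$$
which are complementary at the generic point. We have $\Phi_2f=\omega$ on $P^+$ and $f\Phi_2=\omega$ on $Q^+$, and similarly on $E^-$. So $f:P^+\to Q^+$ and $f:Q^-\to P^-$ are generically isomorphisms, and $f$ kills $Q^+$ and $P^-$.

\smallskip\noindent{\em Case 1: one of $E^\pm$ is zero.} Say $E=E^+$. Since the type is balanced, $f:P\to Q$ is an isomorphism; use it to identify them. Then $\Phi_2=\omega$ has no residue, and by balance neither has $\Phi_1$. For small $t$, the field $(\Phi_1,\omega+t\Phi_1)$ lies in $Y$. Its solution of (\ref{special}) has components $1$ and $t$, hence square $t$. This is a contradiction.

\smallskip\noindent{\em Case 2: both $E^\pm$ are non-zero.} Take $E$ general in $Y$ and set $E'=E/E^+$. Replacing $\Phi$ by $\Phi+t\omega f$ stays in $Y$ for small $t$ and adds $\pm t\omega^2$ to $\Phi^2$ on $E^\pm$. So the supports of $E^+$ and $E'$ have no common component, and $\Hom$ and $\Ext^2$ between them vanish. By balance $\chi(E^+,E)=\chi(E,E^+)$. Hence
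$$\ext^1(E',E^+)=\ext^1(E^+,E').$$
The subsheaf $E^+$ deforms with $E$, so the composition
$$\Ext^1(E,E)\to\Ext^1(E,E')\to\Ext^1(E^+,E')$$
is zero. The cokernels of the two arrows embed in $\Ext^2(E,E^+)$ and $\Ext^2(E',E')$. By duality,
\begin{equation}\label{ineq}
\ext^1(E',E^+)\le\hom(E^+,\Pi E^+)+\hom(E',\Pi E').
\end{equation}

If $u$ is an odd endomorphism of $E^+$ or $E'$ commuting with $\Phi$, then $\hat u=uf+fu$ is an even one. The map $u\mapsto\hat u$ is injective. On $E^+$, for instance, $\hat u=0$ gives $u|_{Q^+}=0$, and then $\Phi_2u|_{P^+}=0$. Let $e\in\Ext^1(E',E^+)$ be the class of $E$, and consider the linear map
$$(u,u')\longmapsto\hat ue-e\hat u'\in\Ext^1(E',E^+).$$
By (\ref{ineq}), it has a kernel or its image contains $e$. Since $E$ is simple, endomorphisms $h,h'$ with $he=eh'$ are equal scalars. In either event, some $\hat u$ or $\hat u'$ is a non-zero scalar.

It follows that $f:P^+\to Q^+$ or $f:Q/Q^+\to P/P^+$ is an isomorphism. Each possibility gives $P=P^+\oplus P^-$, because $f(P)\subset Q^+$, $\ker f|_P=P^-$ and $f(Q)\subset P^-$. The same argument for $E^-$ gives $Q=Q^+\oplus Q^-$. So $E=E^+\oplus E^-$, which contradicts stability.
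\end{proof}

\section{The Poly-stable Higgs Bundles}\label{s5}

In this section $g\ge1$. Applying $\Pi$ if necessary, we assume $p\ge q$.

\begin{prop}\label{shape}
A poly-stable Higgs bundle of non-exceptional type deforms to an irreducible one, or to a sum $S\oplus T$ in which $S\ne0$ is even, $T$ is irreducible, $\sigma(T)=0$, and $K(S,T)$ or $K(\Pi S,T)$ is acyclic.
\end{prop}

The proof rests on two lemmas.

\begin{lemma}\label{merge}
Let $S,T$ be stable, with $S\not\cong T$ and $S\not\cong\Pi T$. If $-\chi(S,T)$ and $-\chi(T,S)$ both exceed $\epsilon=\ext^2(S,S)+\ext^2(T,T)$, then $E=S\oplus T$ deforms to a stable bundle.
\end{lemma}
\begin{proof}
The base of the versal deformation of $E^\sharp$ has codimension at most $\epsilon$ in $\Ext^1(E,E)$. The loci along which the subsheaves $S^\sharp$ and $T^\sharp$ deform are tangent to the kernels of the projections to $\Ext^1(S,T)$ and $\Ext^1(T,S)$. So they have larger codimension. By Lemma \ref{cont}, it suffices to show that they contain all nearby points which are not stable.

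Let $E_t\to E$ be a sequence with proper subobjects $F_t$ of non-negative degree. A subsequence of the $F_t$ converges to a subsheaf of non-negative degree, which must be $S$ or $T$, say $S$. Identify the pairs $(\Gr_{x,a}E_t,R)$ with $(\Gr_{x,a}E,R)$ by maps tending to the identity. Then $\Gr_{x,a}F_t$ is the graph of a small even map $\Gr_{x,a}S\to\Gr_{x,a}T$ commuting with $R$. Hence $F_t^\sharp$ converges to $S^\sharp$.
\end{proof}

\begin{lemma}\label{pair}
Let $S,T$ be irreducible with $\chi(S,T)=0$. Then $S\oplus T$ is exceptional, or else $K(S,T)$ is acyclic, one of $S,T$ is definite, and the other has $\sigma=0$.
\end{lemma}
\begin{proof}
If $T\otimes\xi$ is isomorphic to $S$ or $\Pi S$ for some $\xi\in J$, then $\chi(S,S)=0$, and $S\oplus T$ is exceptional by Lemma \ref{euler} (2). Otherwise $\Hom(S,T\otimes\xi)$ and $\Ext^2(S,T\otimes\xi)$ vanish for all $\xi$, and $K(S,T)$ is acyclic by Lemma \ref{theta}. Comparing ranks gives $\sigma(S)\sigma(T)=0$. The same reasoning applies to $(T,\Pi S)$, so we may assume $\sigma(T)=0$. We show that $S$ is definite.

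Over the function field of $X$, both $S$ and $T$ are graded modules of finite length over a polynomial ring, and there is no non-zero map $S\to T$. We claim that no composition factor $F$ of $S$ has a non-zero map to $T$. If $\Phi$ is invertible on $F$, then $F$ is a quotient of $S$ and the claim holds.

Suppose $\Phi=0$ on $F$. We may assume that the nilpotent part of $T$ is non-zero. Its socle has only one parity, since $S$ does not map to it. As it has $\sigma=0$, it contains a Jordan block of length at least two. A block of length at least two in $S$ would map to this block, with image of length one or two according to parity. So $\Phi$ vanishes on the nilpotent part of $S$, and $F$ is again a quotient of $S$. This proves the claim.

Extend a composition series to a filtration of $S^\sharp$ by saturated subsheaves. For each factor $F$, the complex $K(F,T)$ is an injective map of bundles of equal rank, so $\chi(F,T)\le0$. These numbers add up to zero, so they all vanish. If $S$ is not definite, some sum of one or two factors has $\sigma=0$. Then $T$ is exceptional by Lemma \ref{euler} (3), and so it is definite by Lemma \ref{exc}. This contradicts $\sigma(T)=0$.
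\end{proof}

\begin{proof}[Proof of Proposition \ref{shape}]
By Proposition \ref{stable} and the proof of Lemma \ref{exc}, the bundle deforms to a sum of irreducible ones. Choose such a sum with the fewest summands, and suppose there are at least two. Tensor them by general elements of $J$, so that no two are isomorphic, even after applying $\Pi$. Then $\chi\le0$ for distinct summands. By Lemma \ref{merge}, Proposition \ref{stable} and minimality, Lemma \ref{pair} applies to each pair in one of its two orders.

Not all pairs are exceptional. So exactly one summand $T$ has $\sigma=0$. The others are definite, and any two of them have exceptional sum.

Suppose two of these, $S_1$ and $S_2$, have opposite parity. Let $\zeta_j$ be their scalar local monodromies. By Lemma \ref{exc}, $S_1\oplus S_2$ deforms to a stable bundle $F\cong\Pi F$. By Lemma \ref{euler} (2),
$$-\chi(F,T)=-\chi(T,F)=\rk(S_1)\sum_j\rk\bigl(\rho_T(c_j)-\zeta_j\bigr).$$
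This number is not $0$, as $T$ is not exceptional. If it were $1$, then $\prod\zeta_j=1$ and $\rho_T(A_1B_1)-\rho_T(B_1A_1)$ would have rank one. Two matrices with a commutator of rank one have a common eigenvector \cite{Gu}, whereas $T$ is irreducible of rank at least two. So the number is at least $2$. By Lemma \ref{merge} and Proposition \ref{stable}, $F\oplus T$ deforms to an irreducible bundle, against minimality.

Thus the definite summands have one parity, which is even since $p\ge q$. Let $S$ be their sum. They all have the same weights, and acyclicity is a local condition. So $K(S,T)$ or $K(\Pi S,T)$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
We use induction on the rank. By Lemma \ref{exc} and Propositions \ref{stable} and \ref{shape}, we may assume that the type is not exceptional and contains a sum $S\oplus T$ as in Proposition \ref{shape}.

Let $t\in\R^D$ be such that each $t_x$ is a weight of $S$. Locally $S^\sharp$ is a sum of line bundles. Hence, if $K(S,T)$ is acyclic, the map $\Phi_1$ of $T$ is injective and
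\begin{equation}\label{tight}
\Phi_1(P_t)\supset Q_{>t}\otimes\Omega(D)\quad\text{in }T.
\end{equation}
If $K(\Pi S,T)$ is acyclic, the same holds for $\Phi_2$, and then (\ref{tight}) holds for the dual bundles. Duality is complex conjugation of representations, so we may assume (\ref{tight}).

Let $F=P\oplus Q$ have the same type, and be irreducible or a sum $S'\oplus T'$ as in Proposition \ref{shape}. Let $N=\ker\Phi_1$, and let $M$ be the quotient of $Q$ by the saturated image of $\Phi_1$. These are a subobject and a quotient of $F$, so $\deg N\le0\le\deg M$. Put
$$\hat Q_t=\Phi_1(P_t)+Q_{>t}\otimes\Omega(D).$$
The number $\deg P_t-\deg\hat Q_t$ depends only on the type. By (\ref{tight}), it equals $\deg S_t$. The cokernel of $P_t\to\hat Q_t$ maps onto $M_{>t}\otimes\Omega(D)$ with torsion kernel. Therefore
$$\deg N_t\ge\deg S_t+\deg M_{>t}+(2g-2+k)\rk M.$$
Given $u\in\R^D$, let $t_x$ be the least weight of $S$ with $t_x\ge u_x$. Then $S_u=S_t$, $N_u\supset N_t$ and $M_{>t}\supset M_u(-D)$. So
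$$\deg N_u\ge\deg S_u+\deg M_u+(2g-2)\rk M.$$
Integrating as in (\ref{deg}) shows that $\deg N=0$ and that equality holds for almost all $u$.

Since $\rk N\ge p-q>0$, the bundle $F$ is not irreducible. So $F=S'\oplus T'$, and the stability of $T'$ gives $N=S'$ and $M=0$. Now $\deg S'_u=\deg S_u$ almost everywhere, so $S'$ and $S$ have the same type. By cancellation, so do $T'$ and $T$. By induction, $F$ deforms to $S\oplus T$.
\end{proof}

\section{The Non-Semi-simple Representations}\label{s6}

From now on $g>1$ and $p\ge q>0$. Let $\mu:G^{2g}\to G$ be the product of commutators. We regard points of $G^{2g}$ as representations of a one-holed surface.

\begin{prop}\label{aniso}
Every connected component of every fiber of $\mu$ contains a representation with no non-zero invariant isotropic subspace.
\end{prop}
\begin{proof}
Choose $\rho$ in the component so that the centralizer $G_0$ of its semi-simplification $\rho_0$ has the least dimension. An invariant isotropic subspace of $\rho$ makes $G_0$ non-compact. So it suffices to show that $G_0$ is a compact torus. After a conjugation, $\rho$ is as close to $\rho_0$ as we wish.

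Cut $\C$ along a ray from $0$ missing the eigenvalues of $\mu(\rho_0)$. Then $\log\mu$ is defined on an invariant neighborhood of $\rho_0$. It is the moment map of an invariant analytic symplectic form there \cite[Sections 3 and 9]{AMM}. The symplectic slice at $\rho_0$ is
$$V=\operatorname{im}\bigl(H^1_c(\mathfrak g_{\rho_0})\to H^1(\mathfrak g_{\rho_0})\bigr),$$
with the cup product. Let $\mu_V:V\to\mathfrak g_0$ be its quadratic moment map.

The complex orbit of $\rho_0$ is closed, so the normal form of Marle and Guillemin--Sternberg applies to the complexification \cite{Lo}. A saturated neighborhood of the orbit is isomorphic to a saturated neighborhood of the zero section in the complexification of $G\times_{G_0}(W\times V)$, for a $G_0$-submodule $W\subset\mathfrak g$, and
$$\log\mu\,[h,\eta,v]=\operatorname{Ad}_h\bigl(\log\mu(\rho_0)+\eta+\mu_V(v)\bigr).$$
This isomorphism comes from Luna's slice theorem and Moser's argument along the radial retraction of the slice. Both steps commute with complex conjugation when the slice is chosen over $\R$, so it respects real points.

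Write $\rho=[h,\eta,v]$. The complex $G_0$-orbit of $(\eta,v)$ has $0$ in its closure. Suppose we can move $v$ slightly, within its real fiber of $\mu_V$, so that the closed orbit in this closure is no longer a fixed point. Then $\dim G_0$ drops, against minimality. We do this in two cases.

\smallskip\noindent{\em Case 1: $\mathfrak s=[\mathfrak g_0,\mathfrak g_0]\ne0$.} Then $V$ has the symplectic summand $H^1(X,\R)\otimes\mathfrak s$, with coordinates $x,y\in\mathfrak s^g$ and moment map $\sum[x_i,y_i]$. By the Hilbert--Mumford criterion, the components $x_i$ of $v$ lie in the nilradical of a Borel subalgebra of $\mathfrak s_\C$. So they have a non-zero common centralizer, and $y'\mapsto\sum[x_i,y'_i]$ is not surjective. Its kernel has dimension greater than
$$(g-1)\dim\mathfrak s\ \ge\ \tfrac12\dim\mathfrak s^g.$$
The non-degenerate invariant form $\sum\operatorname{tr}y_i^2$ therefore does not vanish on some $y'$ in the kernel. It is then non-zero at $y+ty'$ for small $t\ne0$, while it vanishes at fixed points.

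\smallskip\noindent{\em Case 2: $G_0$ is abelian and non-compact.} Then $\rho_0$ has a summand $I\oplus\bar I^*$, with $I$ irreducible and isotropic. The elements of $\mathfrak g$ in $\Hom(\bar I^*,I)$ and in $\Hom(I,\bar I^*)$ form two dual real local systems. They give dual summands $V^\pm$ of $V$, of dimension at least $2g-2\ge2$, on which $G_0$ acts by opposite non-trivial real characters. The components $v^\pm$ of $v$ enter $\mu_V$ only through their pairing, and one of them is zero. Move them so that both are non-zero and the pairing remains zero. The invariant $v^+\otimes v^-$ is then non-zero, while it vanishes at fixed points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1) and Corollary \ref{fibers}]
Let $\rho\in\RR(C,\tau)$. Keep the $\rho(c_j)$ fixed and apply Proposition \ref{aniso}. This connects $\rho$ to a representation with no invariant isotropic subspace, which is semi-simple. The semi-simple representations form a connected set, by Theorem \ref{main} (2) and the connectedness of $G$. This proves (1).

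Let $k=1$ and $c\in C_1$. Then $\RR(C,\tau)$ is a homogeneous bundle over $C_1$. The centralizer of $c$ is connected, since its reductive part is a product of groups $\U(r,s)$ and $\mathrm{GL}(r,\C)$. So the fiber over $c$ is connected. An element of $\widetilde{\PU}(p,q)$ is determined by its image in $\SU(p,q)$ and its rotation number. Hence each fiber in Corollary \ref{fibers} is the image of such a fiber.
\end{proof}

\section{The Range of the Toledo Invariant}\label{s7}

We prove Theorem \ref{range}. By Section \ref{s6}, it suffices to consider semi-simple representations. Complex conjugation changes the sign of $\tau$ and exchanges $\nu^+$ and $\nu^-$, so we assume $\tau\ge0$. Note that $\tau_\pm\ge q(2g-2)>0$.

For $\epsilon>0$, let $C^\epsilon$ be the classes obtained by multiplying the residues $R$ of $C$ by $\epsilon$. We call classes $C'$ a {\em truncation} of $C$ if they have the same elliptic parts and residues $(R_1',0)$ with $\rk R_1'\le\rk R_1$.

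\begin{lemma}\label{trunc}
On $\Gr_{x,a}$ we have $\rk R_1=r_a$. If $\RR(C',\tau)$ contains an irreducible representation for some truncation $C'$, and $\prod\det C_j=1$, then $\NB(C,\tau)\ne\emptyset$.
\end{lemma}
\begin{proof}
Every truncation is a limit of the $C^\epsilon$ as $\epsilon\to0$. Where $R$ is nilpotent, this holds because the Kostant--Sekiguchi correspondence preserves the closure order \cite{BS}. Where $R$ is invertible, the closure of the class contains a sum of hyperbolic elements of $\U(1,1)$. Short hyperbolic classes accumulate at both parabolic classes and at the scalars. The same holds with $R_1$ and $R_2$ exchanged.

The form (\ref{form}) has rank $\rk R_1+\rk R_2$, and its signature does not depend on $\epsilon$. A nilpotent block of size two with $R_1\ne0$ is the cusp of a hyperbolic surface. It is a limit of cone points with $a<b$, so it contributes a positive square. A block with $R_2\ne0$ contributes a negative square. The numbers of positive and negative squares cannot increase in a limit. Hence they are $\rk R_1$ and $\rk R_2$.

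At an irreducible representation, the product map $G^{2g}\times\prod C_j'\to\SU(p,q)$ is a submersion. So there are nearby irreducible representations with classes $C^\epsilon$, for some small $\epsilon$. Their Toledo invariants lie in $\tau+2\Z$, so they equal $\tau$. Now multiply the Higgs field by $1/\epsilon$.
\end{proof}

For closed surfaces, the next lemma belongs to the theory of holomorphic triples \cite{BGG2}.

\begin{lemma}\label{triple}
Let $E$ be a Higgs bundle of degree zero with $\Phi_2=0$, $\Phi_1$ generically surjective and $\deg Q<0$. Suppose $\ker\Phi_1$ is zero or has negative degree. Then there is a stable bundle of the same type.
\end{lemma}
\begin{proof}
For refined bundles $F,F'$ with $\Phi_2=0$, let $K_1(F,F')$ be the part of $K(F,F')$ that omits the maps $Q\to P'\otimes L$. Write $\HH^i(F,F')$ for its hypercohomology. These groups govern deformations with $\Phi_2=0$. Define $N$ and $M$ as in Section \ref{s5}. By Serre duality,
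$$\HH^2(F,F')^*=\Hom(M_{F'},N_F),$$
where the maps are those of parabolic bundles. This vanishes if $M_{F'}=0$, or if $F=F'$ is stable of any slope.

In particular, the deformations of $E$ are unobstructed. Replace $E$ by a very general one. The hypotheses persist, as $\deg\ker\Phi_1$ can only decrease. Suppose $E$ is not stable. Let $F$ be a proper stable subobject of maximal slope, so that $\deg F\ge0$, and let $F'=E^\sharp/F^\sharp$.

By generic smoothness of the strata of the relative Quot schemes, $F$ follows every first-order deformation of $E$. So the composition
$$\HH^1(E,E)\to\HH^1(F,E)\to\HH^1(F,F')$$
is zero. Both arrows are onto, since $\HH^2(F',E)=\HH^2(F,F)=0$. Hence $\HH^1(F,F')=0$, and $K_1(F,F')$ has non-negative Euler characteristic.

On the other hand, $\HH^2(F,F'\otimes\xi)=0$ for all $\xi\in J$. By the maximality of the slope, $\HH^0(F,F'\otimes\xi)=0$ for all but finitely many $\xi$. As $g>1$, Lemma \ref{theta} shows that $K_1(F,F')$ is acyclic. At the generic point its kernel is isomorphic to $\Hom(P_F,N_{F'})\oplus\Hom(Q_F,Q_{F'})$. This vanishes only if $F=Q$ or $F=\ker\Phi_1$. Both have negative degree, a contradiction.
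\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
{\em Necessity.} Let $E$ be poly-stable. Condition (1) follows from the defining relation and from $\tau=2\deg P$. Let $N=\ker\Phi_1$, and let $I\subset Q$ be the saturated image, of rank $r$.

Near $x_j$, choose parabolic frames in which the maps $R_1$ are diagonal. An entry of $\Phi_1$ from weight $a$ to weight $b$ vanishes to a parabolic order congruent to $b-a$. This order is positive, apart from $r_a$ diagonal entries for each $a$. A matching of $r$ pairs extends to one of $q$ pairs at an extra cost of at most $q-r$. So $\Lambda^r\Phi_1$ vanishes to order at least $\nu^+(C_j)-(q-r)$. Therefore
$$\deg P-\deg N\le\deg I+\tau_+-(q-r)(2g-2).$$
Both $N$ and $P\oplus I$ are subobjects, so their degrees are at most zero. Hence $\tau\le\tau_+$.

If equality holds, then $r=q$ and $\deg N=0$. Thus $E=T\oplus N$, with $T$ of signature $(q,q)$. The classes of $T$ have $\nu^+$ at least that of the $C_j$, and the bound for $T$ forces equality. This is (3).

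\smallskip\noindent{\em Sufficiency.} There are three cases.

\smallskip\noindent{\em Case 1: $\tau=0$.} Every element of a special unitary group is a commutator. So (1) gives a representation in $\U(p)\times\U(q)$ whose classes are the elliptic parts of the $C_j$. It deforms to an irreducible one by Proposition \ref{shape}. Indeed, (\ref{tight}) gives $\Phi_1(P_u)\supset Q_u\otimes\Omega$ in $T$ for all $u$, so a sum $S\oplus T$ has $|\tau|\ge q(2g-2)$. Apply Lemma \ref{trunc}.

\smallskip\noindent{\em Case 2: $\tau>0$, and $\tau<\tau_+$ or $p=q$.} By (1), there is a sum $Q=\bigoplus Q^l$ of parabolic line bundles, with weights $b_l(C_j)$, of total degree $-\tau/2$. Choose optimal matchings. Let $P^l\to Q^l\otimes\Omega(D)$ be an isomorphism off $D$ which vanishes at each puncture to the order given by the cost of the pair containing $b_l$. Then $\bigoplus P^l$ has degree $\tau_+-\tau/2$.

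If $p>q$, add an even bundle of degree $\tau-\tau_+$ with the unmatched weights and zero field; it exists by (1). If $p=q$, then $\tau_+-\tau$ is a non-negative integer by (1), and we replace $P^1$ by a subsheaf of that colength, equal to $P^1$ near $D$. Lemma \ref{triple} now gives a stable bundle whose classes are a truncation of $C$. It is irreducible since $\tau\ne0$. Apply Lemma \ref{trunc}.

\smallskip\noindent{\em Case 3: $\tau=\tau_+$ and $p>q$.} Take the elements $(c',c'')$ of (3). Let $a'$ and $b$ be the sums, over all punctures, of the even and odd weights of the $c'$. Modulo $\Z$ we have $\tau_+\equiv a'-b$ and $b\equiv-\tau/2$, so $a'\equiv\tau/2$. Thus the $c'$ satisfy (1), and the determinants of the $c''$ have product $1$. Apply Case 2 to the $c'$, and add a unitary representation with classes $c''$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMM} A. Alekseev, A. Malkin, E. Meinrenken, Lie group valued moment maps, J. Differential Geom. 48 (1998).
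\bibitem{AD} S. Amrutiya, U. Dubey, Moduli of equivariant sheaves and Kronecker--McKay modules, Internat. J. Math. 26 (2015).
\bibitem{BS} D. Barbasch, M. Sepanski, Closure ordering and the Kostant--Sekiguchi correspondence, Proc. Amer. Math. Soc. 126 (1998).
\bibitem{BGM} O. Biquard, O. Garc\'\i a-Prada, I. Mundet i Riera, Parabolic Higgs bundles and representations of the fundamental group of a punctured surface into a real group, Adv. Math. 372 (2020).
\bibitem{Bi} I. Biswas, Parabolic bundles as orbifold bundles, Duke Math. J. 88 (1997).
\bibitem{BGG} S. Bradlow, O. Garc\'\i a-Prada, P. Gothen, Surface group representations and $\U(p,q)$-Higgs bundles, J. Differential Geom. 64 (2003).
\bibitem{BGG2} S. Bradlow, O. Garc\'\i a-Prada, P. Gothen, Moduli spaces of holomorphic triples over compact Riemann surfaces, Math. Ann. 328 (2004).
\bibitem{BGGH} S. Bradlow, O. Garc\'\i a-Prada, P. Gothen, J. Heinloth, Irreducibility of moduli of semistable chains and applications to $\U(p,q)$-Higgs bundles, arXiv:1703.06168.
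\bibitem{BIW} M. Burger, A. Iozzi, A. Wienhard, Surface group representations with maximal Toledo invariant, Ann. of Math. 172 (2010).
\bibitem{DDP} D.-E. Diaconescu, R. Donagi, T. Pantev, BPS states, torus links and wild character varieties, Comm. Math. Phys. 359 (2018).
\bibitem{EHN} D. Eisenbud, U. Hirsch, W. Neumann, Transverse foliations of Seifert bundles and self homeomorphism of the circle, Comment. Math. Helv. 56 (1981).
\bibitem{GLM} O. Garc\'\i a-Prada, M. Logares, V. Mu\~noz, Moduli spaces of parabolic $\U(p,q)$-Higgs bundles, Q. J. Math. 60 (2009).
\bibitem{Go} W. Goldman, Topological components of spaces of representations, Invent. Math. 93 (1988).
\bibitem{Gu} R. Guralnick, A note on pairs of matrices with rank one commutator, Linear Multilinear Algebra 8 (1979).
\bibitem{KLS} D. Kaledin, M. Lehn, Ch. Sorger, Singular symplectic moduli spaces, Invent. Math. 164 (2006).
\bibitem{KPW} I. Kim, P. Pansu, X. Wan, On possible values of the signature of flat unitary bundles over compact surfaces, arXiv:2609.15549.
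\bibitem{Ki} F. Kirwan, Partial desingularisations of quotients of nonsingular varieties and their Betti numbers, Ann. of Math. 122 (1985).
\bibitem{Lo} I. Losev, Symplectic slices for actions of reductive groups, Sb. Math. 197 (2006).
\bibitem{Ma} E. Markman, Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces, J. Reine Angew. Math. 544 (2002).
\bibitem{MX} E. Markman, E. Z. Xia, The moduli of flat $\PU(p,p)$-structures with large Toledo invariants, Math. Z. 240 (2002).
\bibitem{Moc} T. Mochizuki, Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules, Part 1, Mem. Amer. Math. Soc. 185 (2007).
\bibitem{Mon} G. Mondello, Topology of representation spaces of surface groups in $\mathrm{PSL}_2(\R)$ with assigned boundary monodromy and nonzero Euler number, Pure Appl. Math. Q. 12 (2016).
\bibitem{Mu} S. Mukai, On the moduli space of bundles on K3 surfaces I, in Vector Bundles on Algebraic Varieties, Oxford Univ. Press, 1987.
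\bibitem{Sh} C. Shu, The irreducibility of tame character varieties, arXiv:2611.33976.
\bibitem{Si1} C. Simpson, Harmonic bundles on noncompact curves, J. Amer. Math. Soc. 3 (1990).
\bibitem{Si2} C. Simpson, Moduli of representations of the fundamental group of a smooth projective variety I, II, Publ. Math. IH\'ES 79, 80 (1994).
\bibitem{Vi} A. Vistoli, Intersection theory on algebraic stacks and on their moduli spaces, Invent. Math. 97 (1989).
\end{thebibliography}
\end{document}
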